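# Two-cocycle twists and the signature operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the twisted Betti numbers and twisted $\rho$-invariants of the signature operator, defined by Azzali and Wahl for a $2$-cocycle of the fundamental group, depend on the metric and on the form representing the cocycle. The dependence on the metric persists when the form is required to be harmonic. It occurs on a flat $5$-manifold, so Keswani's homotopy invariance theorem fails for these invariants. The responsible eigenvalues are computed in terms of helicity and a Chern–Simons integral. We also determine the twisted $L^2$-$\eta$-invariant of three-dimensional solvmanifolds.

## 1. Introduction

This paper decides whether the spectral invariants of the signature operator remain topological when the operator is twisted by a small $2$-cocycle.

Let $M$ be a closed oriented manifold with fundamental group $\Gamma$, and let a closed $2$-form $\omega$ represent a class $c\in H^2(B\Gamma,\mathbb Q)$. On the universal covering, $is\omega$ is the curvature of a line bundle on which $\Gamma$ acts projectively. Gromov [Gr] proved an $L^2$-index theorem for operators twisted by this bundle. Mathai [Ma] applied it, for small $s$, to the Novikov conjecture in low degrees.

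Azzali and Wahl [AW] developed the corresponding secondary invariants, as germs at $s=0$. For the spin Dirac operator of a metric of positive scalar curvature, their $\rho$-invariants do not depend on $\omega$. For the signature operator they left two questions open [AW, Questions 8.2 and 8.4].

- Do the twisted Betti numbers and $\rho$-invariants depend on $\omega$ or on the metric?
- Are the Betti numbers homotopy invariant? Are the $\rho$-invariants homotopy invariant when $\Gamma$ is torsion free and satisfies the maximal Baum–Connes conjecture?

Without twist, the $\rho$-invariants are metric independent [APS, CG], and homotopy invariant under the stated hypothesis [Ke, PS]. Metric independence also holds for twists by a closed odd form [BM], where one still has a complex. Azzali and Wahl found a loop of twisted signature operators with nonzero spectral flow. This does not settle their questions, since the flow around a loop is the same for all normalized traces and cancels in a $\rho$-invariant.

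All these invariance properties fail. Our main result shows this even for the canonical choice of $\omega$, the harmonic one.

**Theorem A.** *Let $X$ be the Hantzsche–Wendt flat $3$-manifold and $M=X\times T^2$. Let $c$ be the generator of $H^2(T^2)$, and for each metric let $\omega$ be its harmonic representative. Every $C^\infty$-neighbourhood of the flat product metric $g_0$ contains metrics $g_\pm$ such that, for all small rational $s>0$,*
$$\rho_s(g_\pm)=\rho_s(g_0)\pm 2s .$$
*Here $\rho_s$ is associated to the trivial character and an acyclic character of $\pi_1X$.*

*Likewise, with harmonic $\omega$, the twisted $L^2$-Betti numbers of $S^3\times T^2$ equal $2s$ for one metric and vanish for another.*

The group $\pi_1M$ is torsion free and virtually abelian, so it satisfies the maximal Baum–Connes conjecture [HK].

The second result varies the metric and the form separately, and applies to every nonzero class.

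**Theorem B.** *Let $H$ be finitely presented and $0\ne c\in H^2(BH,\mathbb Q)$.*

1. *There are closed manifolds with fundamental group $H$, of odd and of even dimension, whose twisted $L^2$-Betti numbers depend on the metric for fixed $\omega$, and on $\omega$ for a fixed metric.*
2. *There is a closed manifold with fundamental group $\pi_1X\times H$ whose twisted $\rho$-invariants have both kinds of dependence. This includes the twisted Cheeger–Gromov invariant, associated to the trivial and the regular representation of $\pi_1X$.*

*In both cases the metrics can be chosen to differ by a diffeomorphism isotopic to the identity.*

The twist moves harmonic forms to small nonzero eigenvalues, and we compute their signs. In §3 the sign is that of a helicity, a quantity familiar from hydrodynamics [AK]. In §4 there are two small eigenvalues, of orders $s$ and $s^2$, and the first is a Chern–Simons integral of the harmonic form. The tools are perturbation theory [Ka] and the oscillator description of Landau levels. Related spectral questions for magnetic Hodge Laplacians and Dirac operators are studied in [EGHP, FL].

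In §5 we answer a further question from [AW, §8], on solvmanifolds.

These results are negative answers to specific questions. They give no new case of the Novikov or Baum–Connes conjectures, and we do not construct a replacement invariant.

## 2. Twisted invariants of the signature operator

### 2.1. Definitions

Let $\omega$ be real and closed, with $[-\omega/2\pi]=c$ on $M$. Choose a primitive $\vartheta$ of its lift to the universal covering and put
$$d_s=d+is\,\vartheta\wedge,\qquad A_s=d_s+d_s^*,\qquad\text{so that}\quad d_s^2=is\,\omega\wedge .$$
These operators commute with a projective action with multiplier $\sigma^s$ [AW, §3].

Let $z$ be the chirality operator. The twisted signature operator is $D_s=A_s$ in even dimensions and $D_s=zA_s$ in odd dimensions. In the odd case $z$ commutes with $A_s$ and reverses the parity of forms. Changing the sign of $z$ changes the sign of all $\eta$-invariants, so we fix this sign as convenient.

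Let $\tau_s$ be a family of positive normalized traces on $C^*(\Gamma,\sigma^s)$, invariant in the sense of [AW, §5]. The twisted Betti numbers $b_s^{\rm ev}$ and $b_s^{\rm odd}$ are the $\tau_s$-dimensions of the even and odd parts of $\ker D_s$. In odd dimensions,
$$\eta_s=\frac1{2\sqrt\pi}\int_0^\infty {\rm Tr}_{\tau_s}\big(D_se^{-tD_s^2}\big)\frac{dt}{\sqrt t}.$$
A twisted $\rho$-invariant is the difference of the $\eta$-invariants for two such families.

We take $\Gamma=G\times H$, where $G$ has finite abelianization and $c$ comes from $H$. We use the traces $\nu\otimes{\rm tr}^{\sigma^s}_{(2)}$, which are invariant by [AW, §5.2]. Here $\nu$ is the trivial character $1$, a character $\chi$, or the regular trace of $G$. For trivial $G$ we obtain the twisted $L^2$-invariants.

### 2.2. Products

Let $X$ be a closed oriented Riemannian $3$-manifold with $b_1(X)=0$ and $\pi_1X=G$. Let $\alpha$ be a real $1$-form on $X$. With $d_s=d+is\alpha\wedge$, define
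$$B_s(f,u)=(d_s^*u,\ d_sf+*d_su)\qquad\text{on }\Omega^0\oplus\Omega^1 .$$
Under $(f,u)\mapsto f+*u$, this is the even part of $zA_s$. The odd part is conjugate to it by $z$.

We write $\eta_\nu(B_s)$ for its $\eta$-invariant with coefficients given by $\nu$. We use the normalization of [APS], in which each nonzero eigenvalue contributes its sign.

Let $Y$ be closed and oriented with $\pi_1Y=H$, and let $\omega_Y$ represent $c$. Denote by $b_s(Y)$ the twisted $L^2$-dimension of $\ker A_s$ on $Y$. If $\dim Y$ is even, denote by ${\rm sign}_s(Y)$ the twisted $L^2$-signature. Then $b_s(Y)\ge|{\rm sign}_s(Y)|$.

**Lemma 2.1.** *Give $M=X\times Y$ the product metric and the form $\omega=d\alpha+\omega_Y$. Then*
$$b_s^{\rm ev}(M)=b_s^{\rm odd}(M)=\dim_\nu\ker B_s\cdot b_s(Y).$$
*If $\dim Y$ is even, then $\eta_s(M)=\eta_\nu(B_s)\cdot{\rm sign}_s(Y)$.*

*Proof.* The lift of $\alpha$ is invariant, so it does not affect the multiplier. With $\pi$ the parity operator on $X$, we have
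$$A_s=A^X\otimes1+\pi\otimes A^Y,\qquad A_s^2=(A^X)^2\otimes1+1\otimes(A^Y)^2 .$$
Traces of heat operators are multiplicative. The even and odd heat traces on $X$ both equal ${\rm Tr}_\nu e^{-tB_s^2}$. Letting $t\to\infty$ gives the first claim.

For the second, $z=z_X\otimes z_Y$, and hence
$$D_s=z_XA^X\otimes z_Y+z_X\pi\otimes z_YA^Y .$$
The second summand does not contribute to ${\rm Tr}(D_se^{-tD_s^2})$, since $z_X$ reverses parity. The first contributes $2\,{\rm Tr}_\nu(B_se^{-tB_s^2})\,{\rm sign}_s(Y)$, by the McKean–Singer formula. ∎

### 2.3. A flat manifold

The Hantzsche–Wendt manifold is $\mathbb R^3/G$, where $G$ is generated by
$$p(z)=(z_1+\tfrac12,-z_2,-z_3),\qquad q(z)=(-z_1,z_2+\tfrac12,\tfrac12-z_3).$$
It is orientable. The translation subgroup of $G$ is $\mathbb Z^3$, and $H_1(G)=\mathbb Z/4\oplus\mathbb Z/4$, with basis $p,q$ [Wo].

Choose $\chi$ with $\chi(p)=i$. It is nontrivial on the translation $p^2$. Thus $H^*(\mathbb Z^3;\chi)=0$, and $\chi$ is acyclic by transfer. The regular representation is also acyclic, in the sense that $\mathbb R^3$ has no nonzero harmonic $L^2$-forms.

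Translation by $(\frac12,0,0)$ commutes with $p$ and conjugates $q$ to $p^2q$. It therefore induces a nontrivial, orientation preserving, isometric involution of the manifold.

## 3. Helicity and dependence on the choices

Let $X$ be as in §2.2, with metric $g$. The operator ${\rm curl}=*d$ is invertible on coexact $1$-forms. Extend its inverse by zero on exact forms and set
$$h_g(\alpha)=\langle{\rm curl}^{-1}\alpha,\alpha\rangle .$$
This quadratic form is continuous on $L^2$. It is the helicity of the divergence free part of the vector field dual to $\alpha$.

**Lemma 3.1.** *For trivial coefficients and small $s$, the operator $B_s$ has exactly one eigenvalue near $0$. It is simple and satisfies*
$$\lambda(s)=-\frac{h_g(\alpha)}{{\rm vol}(X)}\,s^2+O(s^3).$$

*Proof.* We have $B_s=B_0+sV$ with $V$ bounded. The kernel of $B_0$ is spanned by $e=({\rm vol}(X)^{-1/2},0)$, and $Ve={\rm vol}(X)^{-1/2}(0,i\alpha)$ is orthogonal to $e$. Analytic perturbation theory gives
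$$\lambda(s)=-s^2\langle B_0^{-1}Ve,Ve\rangle+O(s^3).$$
The inverse of $B_0$ maps exact $1$-forms to functions and acts as ${\rm curl}^{-1}$ on coexact ones. The formula follows. ∎

**Proposition 3.2.** *If $h_g(\alpha)\neq0$, then*
$$\lim_{s\to0,\ s\ne0}\eta_1(B_s)=\eta_1(B_0)-{\rm sgn}\,h_g(\alpha).$$
*If $\dim_\nu\ker B_0=0$, then $\eta_\nu(B_s)\to\eta_\nu(B_0)$ as $s\to0$.*

*Proof.* Split the $\eta$-integral at $T$. The part over $(0,T]$ is continuous in $s$. This follows from Duhamel's formula and the local estimate ${\rm Tr}_\nu(B_se^{-tB_s^2})=O(t^{1/2})$ of [BF], which is uniform for $|s|\le1$.

The remaining part is
$${\rm Tr}_\nu\big({\rm sgn}(B_s)\,{\rm erfc}(\sqrt T|B_s|)\big),$$
and ${\rm erfc}(x)\le e^{-x^2}$ for $x\geq0$. In the acyclic case it is thus bounded by ${\rm Tr}_\nu e^{-TB_s^2}$. This tends to zero if we let first $s\to0$ and then $T\to\infty$.

For trivial coefficients the same bound applies to all eigenvalues other than $\lambda(s)$. By Lemma 3.1, the contribution of $\lambda(s)$ tends to $-{\rm sgn}\,h_g(\alpha)$. ∎

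In oriented local coordinates we shall use the forms
$$\zeta_\pm=\cos(Nz_3)\,dz_1\mp\sin(Nz_3)\,dz_2,\qquad \zeta_\pm\wedge d\zeta_\pm=\pm N\,dz_1\wedge dz_2\wedge dz_3,\qquad N>0. \tag{3.1}$$

**Lemma 3.3.** *There are a real $1$-form $\alpha$ and diffeomorphisms $\Phi_\pm$, isotopic to the identity, such that $g_\pm=\Phi_\pm^*g$ satisfy $\pm h_{g_\pm}(\alpha)>0$. On the round sphere one can also arrange that, for the metric $g$ and trivial coefficients, $\dim\ker B_s=1$ for all small $s$.*

*Proof.* Choose disjoint coordinate balls $U_\pm$ and real bump functions $\phi_\pm$ supported in them. Put $\gamma_\pm=\phi_\pm\zeta_\pm$ and $\beta_\pm={\rm curl}\,\gamma_\pm$. Then
$$h_g(\beta_\pm)=\int\gamma_\pm\wedge d\gamma_\pm=\int\phi_\pm^2\,\zeta_\pm\wedge d\zeta_\pm ,$$
which has sign $\pm$. Let $\alpha=\beta_++\beta_-$.

Choose $\Phi_+$ supported in $U_-$, isotopic to the identity, and equal to the dilation by a small factor $r$ on a ball containing ${\rm supp}\,\beta_-$. Then $\|(\Phi_+)_*\beta_-\|^2=O(r)$. Therefore
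$$h_{g_+}(\alpha)=h_g\big(\beta_++(\Phi_+)_*\beta_-\big)$$
is positive for small $r$. Define $\Phi_-$ by exchanging the two balls.

On the round sphere, let $R$ be a reflection. Take $U_+$ inside an open hemisphere that $R$ maps to the opposite one. Put $\beta_-=R^*\beta_+$, which has negative helicity. Then $R^*\alpha=\alpha$, and the unitary $(f,u)\mapsto(-R^*f,R^*u)$ anticommutes with $B_s$. The spectrum is symmetric, so the unique small eigenvalue is zero. ∎

*Proof of Theorem B.* Choose a closed oriented surface $\Sigma\to BH$ on which $c$ is nonzero. Surgeries on $0$- and $1$-spheres turn $\Sigma\times\mathbb{CP}^2$ into a manifold $Y$ with fundamental group $H$, bordant to it over $BH$.

By the twisted index theorem [Gr, Ma], ${\rm sign}_s(Y)$ is a polynomial in $s$. Its coefficient of $s^j$ is a nonzero universal multiple of $\langle L(Y)c^j,[Y]\rangle$. Bordism invariance gives ${\rm sign}_s(Y)=ks$ with $k\ne0$.

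For (1), take $M=S^3\times Y$ and $\omega=d\alpha+\omega_Y$, with $\alpha$ as in Lemma 3.3. By Lemmas 2.1 and 3.1, the twisted Betti numbers are at least $|ks|$ for the metric $g$. They vanish for $g_\pm$ and small $s\neq0$. Replacing $Y$ by $Y\times S^3$ doubles $b_s(Y)$ and gives an even-dimensional example.

For (2), take $M=X\times Y$ with $X$ as in §2.3. Let $\nu$ be $\chi$ or the regular trace. The number $\rho_0=\eta_1(B_0)-\eta_\nu(B_0)$ is the same for $g_+$ and $g_-$, because they differ by a diffeomorphism isotopic to the identity. Lemma 2.1 and Proposition 3.2 give
$$\rho_s(g_\pm,\omega)=(\rho_0\mp1+o(1))\,ks .$$
These germs are different.

In both parts, transporting the data by $\Phi_\pm\times{\rm id}$ fixes the metric and changes $\omega$ within its cohomology class. This proves the dependence on $\omega$. ∎

## 4. Harmonic representatives

The forms $d\alpha+\omega_Y$ used above are not harmonic. To treat harmonic forms we leave the class of product metrics.

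Throughout this section, $X$ is a closed oriented $3$-manifold of volume one with $b_1(X)=0$. We assume that it has a nontrivial, orientation preserving, isometric involution $j$. We also assume that it contains a flat ball $U$ disjoint from $jU$.

After scaling, the Hantzsche–Wendt manifold is an example. So is $S^3$, with the antipodal map and a suitable invariant metric.

### 4.1. A family of metrics

Let $M=X\times\mathbb R^2/\mathbb Z^2$, with torus coordinates $x,y$. Let $v_1,v_2$ be divergence free vector fields on $X$ with $j_*v_i=-v_i$. For $t\in[0,1]$, define $g_t$ by keeping the metric on $TX$ and declaring
$$X_1=\partial_x+tv_1,\qquad X_2=\partial_y+tv_2$$
to be orthonormal and orthogonal to $TX$.

This metric is $T^2$-invariant, with volume form ${\rm vol}_X\wedge dx\wedge dy$. The forms $dx,dy$ are dual to $X_1,X_2$. They are therefore harmonic and pointwise orthonormal. The map $J=j\times(-1)$ is an orientation preserving isometry.

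The harmonic representative of $dx\wedge dy$ is
$$\Omega=dx\wedge dy+d\xi,\qquad \xi=-\Delta^{-1}d^*(dx\wedge dy).$$
The real form $\xi$ is invariant under $T^2$ and $J$. Since $X_1,X_2$ are divergence free,
$$d^*(dx\wedge dy)=\pm[X_1,X_2]^\flat=\pm t^2[v_1,v_2]^\flat. \tag{4.1}$$

We orient $c$ so that $\omega=2\pi\Omega$, and put $\varepsilon=\sqrt{2\pi s}$ for $s>0$. All constants below are uniform in $t$.

### 4.2. Reduction to an oscillator

Let $E$ be a flat line bundle on $X$, either trivial or acyclic. Let $\mathcal H$ be the space of $T^2$-invariant $L^2$-forms on $M$ with values in $E$.

Forms on $X\times\mathbb R^2$ are functions from $\mathbb R^2$ to $\mathcal H$. The covariant derivatives for the field $\varepsilon^2dx\wedge dy$ satisfy $[\nabla_x,\nabla_y]=i\varepsilon^2$. Set
$$w=\frac{dx+i\,dy}{\sqrt2},\qquad a=\frac{\nabla_x-i\nabla_y}{\sqrt2\,\varepsilon}.$$
Then $[a,a^*]=1$ and
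$$d_s=d+\varepsilon(wa-\bar wa^*)+i\varepsilon^2\xi, \tag{4.2}$$
where forms act by exterior multiplication.

By the Stone–von Neumann theorem, $L^2(\mathbb R^2)=\mathcal F\otimes\mathcal F'$, with $a$ acting irreducibly on $\mathcal F$. Let $e_0,e_1,\dots$ be the standard basis of $\mathcal F$ and $\mathcal N=a^*a$. We regard (4.2) as an operator on $\mathcal H\otimes\mathcal F$. Each Landau level has density $\varepsilon^2/2\pi=s$. Hence twisted traces are $s$ times ordinary traces on $\mathcal H\otimes\mathcal F$.

The operator $D_s$ consists of two copies of the restriction of $A_s$ to $\ker(z-1)$. We identify this space with the forms $\varphi$ of degree at most two, by $\varphi\mapsto(\varphi+z\varphi)/\sqrt2$. Taking $z=i*$ on $3$-forms, the restriction becomes
$$\mathcal B(f,u,\beta)=\big(d_s^*u,\ d_sf+d_s^*\beta,\ d_su+i*d_s\beta\big).$$
According to (4.2) we write
$$\mathcal B=\mathcal B_0+\varepsilon V_1+\varepsilon^2V_2 .$$
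The operator $V_2$ is bounded, and $V_1$ is linear in $a,a^*$ with bounded coefficients.

Let $\Pi$ be the projection onto $\ker\mathcal B_0$, and let $S$ be the inverse of $\mathcal B_0$ on its orthogonal complement. By the Hodge decomposition, $S$ has the following structure:

- it exchanges functions of mean zero with exact $1$-forms;
- it exchanges coexact $1$-forms with exact $2$-forms;
- it acts on coexact $2$-forms as $(i*d)^{-1}$.

If $E$ is acyclic, then $\Pi=0$. If $E$ is trivial, the range of $\Pi$ is ${\rm span}(1,w,\bar w,\Omega)\otimes\mathcal F$. In that case put $\kappa=\|\Omega\|$ and $K=\Pi V_1\Pi$.

The harmonic part of $w\wedge\bar w$ is $-i\Omega$, and $w\wedge\Omega$ is exact. It follows that
$$\begin{aligned}
K(1\otimes\psi+\Omega\otimes\psi')&=w\otimes a(\psi+i\kappa^2\psi')-\bar w\otimes a^*(\psi-i\kappa^2\psi'),\\
K(w\otimes\psi+\bar w\otimes\psi')&=1\otimes(a^*\psi-a\psi')-i\Omega\otimes(a^*\psi+a\psi').
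\end{aligned}\tag{4.3}$$
So $\mathcal K=\ker K$ is spanned by
$$\varphi_1=(i\kappa^2+\Omega)\otimes e_0,\qquad \varphi_2=\bar w\otimes e_0 .$$

**Lemma 4.1.** *For small $\varepsilon$ and $\varphi$ in the domain of $\mathcal B$, the following hold.*

1. *If $E$ is acyclic, then $\|\varphi\|\le C\|\mathcal B\varphi\|$.*
2. *If $E$ is trivial, then ${\rm dist}(\varphi,\mathcal K)\le C(\varepsilon^{-1}\|\mathcal B\varphi\|+\varepsilon\|\varphi\|)$.*

*Proof.* We first estimate $a\varphi$ for a smooth, rapidly decreasing form $\varphi$ of any degree. Since $d_s^2=i\varepsilon^2\Omega$,
$$\|d_s\varphi\|^2+\|d_s^*\varphi\|^2\le\|A_s\varphi\|^2+C\varepsilon^2\|\varphi\|^2 .$$

Let $\iota$ be contraction with $(\partial_x-i\partial_y)/\sqrt2$. On invariant forms $d\iota+\iota d=0$. Hence
$$d_s\iota+\iota d_s=\varepsilon a+O(\varepsilon^2).$$
Apply this to $\varphi$ and pair with $\varepsilon a\varphi$. As $[d_s^*,a]=O(\varepsilon)$, we have
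$$\langle d_s\iota\varphi,\varepsilon a\varphi\rangle=\varepsilon\langle\iota a^*\varphi,d_s^*\varphi\rangle+O(\varepsilon^2)\|\varphi\|^2 .$$
We obtain
$$\varepsilon^2\|a\varphi\|^2\le C\varepsilon\big(\|a\varphi\|+\|\varphi\|\big)\big(\|A_s\varphi\|+\varepsilon\|\varphi\|\big),$$
and therefore
$$\varepsilon\|a\varphi\|\le C(\|A_s\varphi\|+\varepsilon\|\varphi\|).$$
By completeness of $X\times\mathbb R^2$, this extends to the whole domain. Consequently
$$\|\varphi-\Pi\varphi\|\le C\|\mathcal B_0\varphi\|\le C(\|\mathcal B\varphi\|+\varepsilon\|\varphi\|). \tag{4.4}$$
For $\Pi=0$ this proves (1).

For (2), apply $(1+\mathcal N)^{-1/2}$ to $\Pi\mathcal B\varphi=\varepsilon\Pi V_1\varphi+\varepsilon^2\Pi V_2\varphi$. Since $(1+\mathcal N)^{-1/2}V_1$ is bounded,
$$\|(1+\mathcal N)^{-1/2}K\Pi\varphi\|\le\varepsilon^{-1}\|\mathcal B\varphi\|+C\|\varphi-\Pi\varphi\|+C\varepsilon\|\varphi\| .$$
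The operator $(1+\mathcal N)^{-1/2}a^*$ is bounded below, and $(1+\mathcal N)^{-1/2}a$ is isometric on $e_0^\perp$. By (4.3), the left side thus dominates a multiple of ${\rm dist}(\Pi\varphi,\mathcal K)$. Together with (4.4) this proves (2). ∎

### 4.3. The small eigenvalues

Let $E$ be trivial. Define
$${\rm cs}=\int_M\xi\wedge\big(3\,dx\wedge dy\wedge d\xi+d\xi\wedge d\xi\big),\qquad \mu=\big\langle S(\xi\wedge\bar w),\xi\wedge\bar w\big\rangle .$$
The first is the Chern–Simons integral comparing $\Omega$ with $dx\wedge dy$.

**Proposition 4.2.** *There is $\delta>0$ such that, for small $\varepsilon$, the spectrum of $\mathcal B$ in $[-\delta\varepsilon,\delta\varepsilon]$ consists of two eigenvalues, counted with multiplicity. They satisfy*
$$\lambda_1=-\frac{\rm cs}{\kappa^2+\kappa^4}\,\varepsilon^2+O(\varepsilon^3),\qquad \lambda_2=-\mu\,\varepsilon^4+O(\varepsilon^5).$$
*For $t=0$ both vanish.*

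*Proof.* The involution $\mathcal J=J^*\otimes(-1)^{\mathcal N}$ commutes with $\mathcal B_0$, $V_1$ and $V_2$. It fixes $\varphi_1$ and sends $\varphi_2$ to $-\varphi_2$.

Choose $\delta$ small. By Lemma 4.1, the spectral subspace for $[-\delta\varepsilon,\delta\varepsilon]$ projects injectively into $\mathcal K$. It therefore has dimension at most one in each eigenspace of $\mathcal J$.

Suppose that a unit vector $\psi$ in one of these eigenspaces satisfies $\|\mathcal B\psi\|=r<\delta\varepsilon$. Then that eigenspace contains an eigenvalue $\lambda$ in the interval. The component of $\psi$ orthogonal to its eigenvector has norm at most $r/(\delta\varepsilon)$, which gives
$$|\lambda-\langle\mathcal B\psi,\psi\rangle|\le\frac{2r^2}{\delta\varepsilon}. \tag{4.5}$$

*The first eigenvalue.* Since $K\varphi_1=0$, we may put $\psi_1=\varphi_1-\varepsilon SV_1\varphi_1$. Then $\mathcal B\psi_1=O(\varepsilon^2)$ and
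$$\langle\mathcal B\psi_1,\psi_1\rangle=\varepsilon^2\big(\langle V_2\varphi_1,\varphi_1\rangle-\langle SV_1\varphi_1,V_1\varphi_1\rangle\big)+O(\varepsilon^3).$$
As $\varphi_1$ has components only in degrees $0$ and $2$,
$$\langle V_2\varphi_1,\varphi_1\rangle=-\int_M\xi\wedge\Omega\wedge\Omega=-\int_M\xi\wedge(2\,dx\wedge dy\wedge d\xi+d\xi\wedge d\xi).$$

The vector $V_1\varphi_1$ is the sum of a $1$-form and the coexact $2$-form
$$-i*(\bar w\wedge\Omega)\otimes e_1=i*d(\bar w\wedge\xi)\otimes e_1 .$$
By the description of $S$, only this last term contributes to $\langle SV_1\varphi_1,V_1\varphi_1\rangle$. Its contribution is
$$\langle i*d(\bar w\wedge\xi),\bar w\wedge\xi\rangle=i\int_Md(\bar w\wedge\xi)\wedge w\wedge\xi=\int_M\xi\wedge d\xi\wedge dx\wedge dy. \tag{4.6}$$
Since $\|\varphi_1\|^2=\kappa^2+\kappa^4$, inequality (4.5) gives the formula for $\lambda_1$.

*The second eigenvalue.* We have $V_1\varphi_2=0$, because $ae_0=0$ and $w,\bar w$ are pointwise orthogonal.

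The vector $V_2\varphi_2$ is $e_0$ tensored with the sum of a function and $i\xi\wedge\bar w$. Both are odd under $J^*$, whereas $1$ and $\Omega$ are even. Thus $\Pi V_2\varphi_2=0$.

Put $\psi_2=\varphi_2-\varepsilon^2SV_2\varphi_2$. Then
$$\mathcal B\psi_2=-\varepsilon^3V_1SV_2\varphi_2-\varepsilon^4V_2SV_2\varphi_2 .$$
Using $V_1\varphi_2=0$ once more, we find
$$\langle\mathcal B\psi_2,\psi_2\rangle=-\varepsilon^4\langle SV_2\varphi_2,V_2\varphi_2\rangle+O(\varepsilon^5)=-\mu\varepsilon^4+O(\varepsilon^5).$$
The residual is $O(\varepsilon^3)$, so (4.5) gives the formula for $\lambda_2$.

For $t=0$ we have $\xi=0$, and $V_1$ preserves the range of $\Pi$. Hence $\mathcal B\varphi_1=\mathcal B\varphi_2=0$. ∎

### 4.4. Choice of the vector fields

**Lemma 4.3.** *For either sign, $v_1,v_2$ can be chosen so that ${\rm cs}$ and $\mu$ both have that sign for all small $t>0$.*

*Proof.* Identify vector fields and $1$-forms on $X$. By (4.1) and the smooth dependence of the Green operator on $t$,
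$$\xi=t^2\xi_0+O(t^3)\quad\text{in }C^\infty,\qquad \xi_0=\pm\,{\rm curl}^{-2}[v_1,v_2].$$
For the product metric, $i*d$ preserves $\Omega^1(X)\wedge\bar w$. By (4.6) it acts there as ${\rm curl}$. Consequently
$${\rm cs}=3t^4\langle{\rm curl}\,\xi_0,\xi_0\rangle+O(t^5),\qquad \mu=t^4\langle{\rm curl}^{-1}\xi_0,\xi_0\rangle+O(t^5).$$

Use Euclidean coordinates in $U$. Let $\gamma=\phi\zeta_\pm$, with $\zeta_\pm$ from (3.1) and $\phi$ a real bump function in $U$. On $U$ put
$$v_1={\rm curl}(\phi'z_1\,dz_2),\qquad v_2={\rm curl}^3\gamma,$$
where $\phi'$ is a bump function in $U$ equal to one near ${\rm supp}\,\phi$. Extend both fields to $jU$ by $j_*v_i=-v_i$, and by zero elsewhere.

Near ${\rm supp}\,\phi$ we have $v_1=\partial_3$. Thus, with $\gamma'=\partial_3\gamma$,
$$[v_1,v_2]={\rm curl}^3(\gamma'+j_*\gamma'),\qquad \xi_0=\pm\,{\rm curl}(\gamma'+j_*\gamma').$$
The supports of $\gamma'$ and $j_*\gamma'$ are disjoint, and ${\rm curl}\,\zeta_\pm=\pm N\zeta_\pm$. With the sign now that of $\zeta_\pm$, we get
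$$\begin{aligned}
\langle{\rm curl}\,\xi_0,\xi_0\rangle&=2\langle{\rm curl}^2\gamma',{\rm curl}\,\gamma'\rangle=\pm2N^5\|\phi\|^2+O(N^4),\\
\langle{\rm curl}^{-1}\xi_0,\xi_0\rangle&=2\langle{\rm curl}\,\gamma',\gamma'\rangle=\pm2N^3\|\phi\|^2+O(N^2).
\end{aligned}$$
It remains to fix $N$ large. ∎

### 4.5. Proof of Theorem A

Choose $v_1,v_2$ as in Lemma 4.3 and fix a small $t_0>0$. The metric $g_{t_0}$ can be made arbitrarily close to $g_0$.

By Proposition 4.2, for all small $s>0$ the two eigenvalues $\lambda_1,\lambda_2$ vanish at $t=0$. At $t=t_0$ they are nonzero and have the same sign, which we may prescribe.

For trivial $E$, we have $b_s^{\rm ev}=b_s^{\rm odd}=s\dim\ker\mathcal B$. These numbers equal $2s$ for $g_0$ and vanish for $g_{t_0}$. Taking $X=S^3$ proves the assertion on Betti numbers. A further product with $S^3$ gives an even-dimensional example with harmonic $\omega$.

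Now let $X$ be the Hantzsche–Wendt manifold. Scale it to volume one; rescaling $X$ back, with $\kappa$ and the norms adjusted accordingly, changes none of the signs above. Let $s$ be rational, and choose an integer $m>0$ such that $m^2s$ is an integer.

The closed manifold $X\times\mathbb R^2/m\mathbb Z^2$ carries a line bundle with curvature $is\omega$. Its twisted signature operator consists of $m^2s$ copies of the operator on $\mathcal H\otimes\mathcal F$. Thus $\rho_s$ is $m^{-2}$ times a difference of ordinary $\eta$-invariants, with the two flat coefficient bundles $1$ and $\chi$.

Along a smooth path of Dirac operators, the $\eta$-invariant changes by a local integral and by the changes of sign of its eigenvalues [APS]. The local integral is the same for both flat line bundles and cancels.

For $\chi$, the operator is invertible for all $t\in[0,t_0]$, by Lemma 4.1. For the trivial bundle, only $\lambda_1$ and $\lambda_2$ can meet zero, by Proposition 4.2. Therefore
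$$\rho_s(g_{t_0})-\rho_s(g_0)=s\,\big({\rm sgn}\,\lambda_1+{\rm sgn}\,\lambda_2\big)\big|_{t=t_0}=\pm2s .$$
Both signs occur by Lemma 4.3. ∎

## 5. Solvmanifolds

For three-dimensional solvmanifolds, the ordinary $\eta$-invariant is a value of a Shimizu $L$-function [ADS]. In view of Marcolli's work [Mc], Azzali and Wahl asked for the twisted $L^2$-version. For the natural geometric data it carries no arithmetic information.

**Proposition 5.1.** *Let $M$ be the quotient of ${\rm Sol}$ by a lattice, with the metric $dr^2+e^{2r}dx^2+e^{-2r}dy^2$. Let $\omega$ be a multiple of $dx\wedge dy$. Then the twisted $L^2$-$\eta$-invariant of the signature operator vanishes for every $s$.*

*Proof.* Since ${\rm Sol}$ is simply connected, every isometry preserving $\omega$ lifts to the twisting line bundle and preserves its connection. The pointwise trace of the kernel of $D_se^{-tD_s^2}$ is therefore invariant under left translations, and so is constant.

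The isometry $(x,y,r)\mapsto(-y,x,-r)$ preserves $\omega$ and reverses the orientation. Its lift anticommutes with $D_s$. Hence the constant is zero for every $t>0$. ∎

## References

[AK] V. I. Arnold, B. A. Khesin, *Topological Methods in Hydrodynamics*, Springer, 1998.

[ADS] M. F. Atiyah, H. Donnelly, I. M. Singer, Eta invariants, signature defects of cusps, and values of $L$-functions, *Ann. of Math.* 118 (1983).

[APS] M. F. Atiyah, V. K. Patodi, I. M. Singer, Spectral asymmetry and Riemannian geometry II, III, *Math. Proc. Cambridge Philos. Soc.* 78 (1975), 79 (1976).

[AW] S. Azzali, C. Wahl, Two-cocycle twists and Atiyah–Patodi–Singer index theory, arXiv:1312.6373.

[BM] M. T. Benameur, V. Mathai, Index type invariants for twisted signature complexes and homotopy invariance, arXiv:1202.0272.

[BF] J.-M. Bismut, D. S. Freed, The analysis of elliptic families II, *Comm. Math. Phys.* 107 (1986).

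[CG] J. Cheeger, M. Gromov, Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds, *J. Differential Geom.* 21 (1985).

[EGHP] M. Egidi, K. Gittins, G. Habib, N. Peyerimhoff, Eigenvalue estimates for the magnetic Hodge Laplacian on differential forms, arXiv:2211.08019.

[FL] R. L. Frank, M. Loss, Which magnetic fields support a zero mode?, arXiv:2012.13646.

[Gr] M. Gromov, Kähler hyperbolicity and $L^2$-Hodge theory, *J. Differential Geom.* 33 (1991).

[HK] N. Higson, G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, *Invent. Math.* 144 (2001).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[Ke] N. Keswani, Von Neumann eta-invariants and $C^*$-algebra $K$-theory, *J. London Math. Soc.* 62 (2000).

[Ma] V. Mathai, The Novikov conjecture for low degree cohomology classes, *Geom. Dedicata* 99 (2003).

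[Mc] M. Marcolli, Solvmanifolds and noncommutative tori with real multiplication, *Commun. Number Theory Phys.* 2 (2008).

[PS] P. Piazza, T. Schick, Bordism, rho-invariants and the Baum–Connes conjecture, *J. Noncommut. Geom.* 1 (2007).

[Wo] J. A. Wolf, *Spaces of Constant Curvature*, McGraw-Hill, 1967.
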